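\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\ttau}{{\tilde{\tau}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\bt}{\mathbf{t}}
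\newcommand{\iu}{\mathrm{i}}
\newcommand{\QDM}{\operatorname{QDM}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{A Plancherel formula and the quantum cohomology of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iritani's decomposition theorem for the quantum $D$-module of a blowup. The decomposition is read off from one bilinear identity, which follows from a Plancherel formula for a formal Fourier transformation.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex projective variety, $\imath\colon Z\to X$ is a smooth subvariety of codimension $r\ge2$, and $\varphi\colon\tX\to X$ is the blowup with centre $Z$. Write $\jmath\colon D\to\tX$ for the exceptional divisor and $\pi\colon D\to Z$ for its projection, and put $p=-\jmath^*[D]$ and $\rho_Z=c_1(N_{Z/X})$. Classically \cite[Theorem 7.31]{Voisin},
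\begin{equation}\label{eq:classical}
H^*(\tX)=\varphi^*H^*(X)\oplus\bigoplus_{l=0}^{r-2}\jmath_*\bigl(p^l\pi^*H^*(Z)\bigr)\cong H^*(X)\oplus H^*(Z)^{\oplus(r-1)}.
\end{equation}
Iritani \cite{Iritani:blowup} established the counterpart of this splitting for quantum $D$-modules. We give a shorter proof of his theorem in its detailed form.

\subsection{Decomposition theorem}
For a smooth projective variety $F$, let $\star_\sigma$ be the big quantum product at $\sigma=\sum_i\sigma^i\phi_i\in H^*(F)$, with Novikov variable $Q_F$. Put $\bar f(z)=f(-z)$ and
\[
E_F(\sigma)=c_1(F)+\sum_i\bigl(1-\tfrac12\deg\phi_i\bigr)\sigma^i\phi_i,\qquad
\mu_F=\tfrac12(\deg-\dim F),\qquad P_F(f,g)=\int_F\bar f g .
\]
Let $Q=Q_X$, let $\ttau$ be the parameter in $H^*(\tX)$, and let $q$ be a variable of degree $2(r-1)$. Put $\frs=r-1$ for even $r$ and $\frs=2(r-1)$ for odd $r$. We work over the graded rings (see \S\ref{subsec:series})
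\[
\Lambda=\C\ls{q^{-\frac1{r-1}}}\ps{Q,\ttau},\qquad R=\C[z]\ls{q^{-1/\frs}}\ps{Q,\ttau}.
\]
The Novikov variables of $\tX$ and $Z$ are mapped to $\Lambda$ by
\begin{equation}\label{eq:Novikov}
Q_\tX^d\mapsto Q^{\varphi_*d}q^{-[D]\cdot d},\qquad Q_Z^d\mapsto Q^{\imath_*d}q^{-\rho_Z\cdot d/(r-1)}.
\end{equation}
Let $F$ be $\tX$, $X$ or $Z$, and let $\sigma\in H^*(F)\otimes\Lambda$ be even and of degree two. The pulled-back \emph{quantum $D$-module} $\sigma^*\QDM(F)^{\rm la}$ is $H^*(F)\otimes R$ with the pairing $P_F$ and the connection
\begin{equation}\label{eq:conn}
\nabla_\partial=\partial+z^{-1}\bigl(\kappa_F(\partial)+\partial\sigma\bigr)\star_\sigma,\qquad
\nabla_{z\partial_z}=z\partial_z-z^{-1}E_F(\sigma)\star_\sigma+\mu_F .
\end{equation}
Here $\partial$ is $\partial_{\ttau^\alpha}$, $q\partial_q$, or $\xi Q\partial_Q$ with $\xi\in H^2(X)$. We have $\kappa_F(\partial_{\ttau^\alpha})=0$ and, listing the values for $F=\tX,X,Z$ in this order,
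\begin{equation}\label{eq:kappa}
\kappa_F(\xi Q\partial_Q)=\varphi^*\xi,\ \xi,\ \imath^*\xi;\qquad
\kappa_F(q\partial_q)=-[D],\ 0,\ -\tfrac{\rho_Z}{r-1}.
\end{equation}
Taking $F=\tX$ and $\sigma=\ttau$ gives $\QDM(\tX)^{\rm la}$. Finally, for $0\le j\le r-2$ set
\[
\lambda_j=-e^{-\frac{\pi\iu(2j+1)}{r-1}}q^{\frac1{r-1}},\qquad
h_j=\frac{\pi\iu(2j+1)}{r-1}\rho_Z,\qquad
\nu_j=\frac{e^{\frac{\pi\iu}{r-1}(jr+\frac12)}}{\sqrt{r-1}}\,q^{-\frac{r}{2(r-1)}}.
\]

\begin{theorem}[{Iritani \cite[Theorems 1.1 and 5.18]{Iritani:blowup}}]\label{thm:main}
There are elements $\tau\in H^*(X)\ls{q^{-1}}\ps{Q,\ttau}$ and $\varsigma_0,\dots,\varsigma_{r-2}\in H^*(Z)\otimes\Lambda$, and an isomorphism of $R$-modules
\[
\Psi\colon\QDM(\tX)^{\rm la}\longrightarrow\tau^*\QDM(X)^{\rm la}\oplus\bigoplus_{j=0}^{r-2}\varsigma_j^*\QDM(Z)^{\rm la},
\]
with the following properties. In $(4)$--$(6)$ we set $Q=\ttau=0$ and take $\alpha\in H^*(X)$, $\gamma\in H^*(Z)$ and $0\le l\le r-2$.
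\begin{enumerate}
\item $\Psi$ commutes with all the operators \eqref{eq:conn}.
\item $\Psi$ carries $P_\tX$ to $P_X\oplus P_Z^{\oplus(r-1)}$.
\item $\tau$ and $\varsigma_j$ are homogeneous of degree $2$. The $X$-component of $\Psi$ is homogeneous of degree $0$, and the $Z$-components are homogeneous of degree $-r$.
\item $\tau=q^{-1}[Z]+O(q^{-2})$ and $\varsigma_j=-(r-1)\lambda_j+h_j+O(q^{-\frac1{r-1}})$.
\item We have
\begin{align*}
\Psi(\varphi^*\alpha)&=\Bigl(\alpha+O(q^{-1}),\ \bigl\{\nu_j(\imath^*\alpha+O(q^{-\frac1{r-1}}))\bigr\}_j\Bigr),\\
\Psi(\jmath_*(p^l\pi^*\gamma))&=\Bigl(O(q^{-1}),\ \bigl\{\nu_j(-1)^l\lambda_j^{l+1}(\gamma+O(q^{-\frac1{r-1}}))\bigr\}_j\Bigr).
\end{align*}
\item The differential of $\ttau\mapsto(\tau,\varsigma_0,\dots,\varsigma_{r-2})$ is invertible, so this map is a formal change of variables. The differential is given by the formulas in $(5)$ with the factors $\nu_j$ omitted.
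\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:F}
The differential in $(6)$ is a ring isomorphism from $(H^*(\tX),\star_\ttau)$ to $(H^*(X),\star_\tau)\oplus\bigoplus_j(H^*(Z),\star_{\varsigma_j})$ over $\Lambda$, and it matches the Euler vector fields.
\end{corollary}

\begin{remark}
The constant terms in (4) do not obstruct the pullback. A term in $H^0$ does not affect the product. The term $h_j$ multiplies $Q_Z^d$ by $e^{h_j\cdot d}$. Terms of higher cohomological degree enter each coefficient of the product polynomially, by the dimension axiom.
\end{remark}

\subsection{Fourier transformation and the pairing}
The group $\C^\times$ acts on $W=\operatorname{Bl}_{Z\times\{0\}}(X\times\PP^1)$ with fixed components $\tX$, $Z$ and $X$. Formal Fourier integrals give maps $\Phi_\tX$, $\Phi_X$ and $\Phi_0,\dots,\Phi_{r-2}$ from the equivariant quantum $D$-module $\cM$ of $W$ to pullbacks of the quantum $D$-modules of $\tX$, $X$ and $Z$. This set-up is Iritani's. He identifies a completion of $\cM$ with the quantum $D$-module of $\tX$, extends the other maps to that completion, inverts their leading matrix, and at the end recovers the pairing from a differential equation.

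We begin with the pairing instead, and prove directly that
\begin{equation}\label{eq:main}
P_\tX(\Phi_\tX a,\Phi_\tX b)=P_X(\Phi_Xa,\Phi_Xb)+\sum_{j=0}^{r-2}P_Z(\Phi_ja,\Phi_jb)\qquad\text{for all }a,b\in\cM .
\end{equation}
By a Plancherel formula (Theorem \ref{thm:Plancherel}), each $q$-coefficient of the difference of the two sides is the residue of an equivariant integral over $W$. That integral is a polynomial in the equivariant parameter, so the residue is zero.

The rest is linear algebra. By \eqref{eq:main}, the image of $\cM$ in the direct sum of all the targets is isotropic for the difference of the pairings. It spans the summand of $\tX$ under projection, and this summand has half the total rank. So it spans the graph of an isometry $\Psi$, which is flat because the image is stable under the connection. No completion of $\cM$ is needed, and we never determine the kernel of $\Phi_\tX$.

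There are two further savings. For the divisors $X$ and $\tX$ we evaluate the Fourier integral exactly on falling factorials. This replaces the discrete Fourier transformation of \cite{Iritani:blowup} and its analytic comparison with Mellin--Barnes integrals. Also, Lemma \ref{lem:heat} treats a whole tangent space of the Givental cone at once, so finitely many parameters suffice.

\begin{remark}[related works]
(1) Besides the standard properties of genus-zero Gromov--Witten invariants and virtual localization \cite{GP}, we quote Theorems \ref{thm:cone}, \ref{thm:QRR}, \ref{thm:restriction} and \ref{thm:shift}. All four are general results which predate \cite{Iritani:blowup} and are also used there. No statement proved in \cite{Iritani:blowup} is assumed.

(2) We do take several ideas from \cite{Iritani:blowup} and from Iritani--Koto \cite{IK}, who were guided by a conjecture of Teleman \cite{Teleman}. They are the space $W$, the Fourier integral and its relation to the Givental cone, the study of poles along the fixed divisors, the choice of parameters and the computation of initial terms, and the removal of two Novikov variables in \S\ref{subsec:descent}. Lemma \ref{lem:heat} is a version of an argument of Coates--Givental \cite[\S8]{CG}.

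(3) Gu--Yu--Yu \cite{GYY} extended the theorem to simple wall-crossings of GIT quotients, and Cai \cite{Cai} extended it to symplectic blowups. Both follow the route of \cite{Iritani:blowup}, which is surveyed in \cite{Iritani:Fourier}. For applications to rationality see \cite{KKPY,Iritani:notes}.

(4) The identity \eqref{eq:main} is a quantum form of Kalkman's residue formula \cite{Kalkman}. Gonz\'alez--Woodward \cite{GW} proved a different quantum version, for gauged invariants. The use of polynomiality in the equivariant parameter goes back to Givental \cite{Givental:equiv}, and the transformation of \S\ref{subsec:integral} is akin to the local Mellin transforms of \cite{GS}. To our knowledge, the Plancherel formula and the derivation of the theorem from \eqref{eq:main} are new.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes conventions and states the results on Givental cones that we quote. Section \ref{sec:geom} describes $W$ and its equivariant theory. Section \ref{sec:Fourier} constructs the Fourier transformation and proves the Plancherel formula. Section \ref{sec:decomp} proves \eqref{eq:main} and Theorem \ref{thm:main}.

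\section{Preliminaries}\label{sec:prelim}

\subsection{Formal series}\label{subsec:series}
We set $\deg z=2$, $\deg Q_F^d=2c_1(F)\cdot d$ and $\deg\sigma^i=2-\deg\phi_i$. Novikov series run over the effective classes in $H_2(F,\Z)$, including $0$. Coordinates dual to odd classes are odd and obey the Koszul sign rule. All other variables are even. Completions are graded, so their elements are finite sums of homogeneous series. In particular, if $\deg t>0$, then \emph{every} homogeneous formal sum of monomials $z^it^kQ_F^d\sigma^I$ with $i\ge0$ and $d$ effective lies in $\C[z]\ls{t^{-1}}\ps{Q_F,\sigma}$. We write $[t^k]f$ for the coefficient of $t^k$ in $f$.

\subsection{The fundamental solution}
Define $M_F=M_F(\sigma;Q_F)$ by
\begin{equation}\label{eq:M}
\int_F(M_F\alpha)\beta=\int_F\alpha\beta+\sum_{(m,d)\ne(0,0)}\frac{Q_F^d}{m!}\Bigl\langle\alpha,\sigma,\dots,\sigma,\frac{\beta}{z-\psi}\Bigr\rangle_{0,m+2,d}.
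\end{equation}
For $\xi,h\in H^2(F)$ and a scalar $b$, it satisfies \cite{Givental:equiv,Pandharipande}
\begin{gather}
\partial_{\sigma^i}\circ M_F=M_F\circ(\partial_{\sigma^i}+z^{-1}\phi_i\star_\sigma),\quad
(z\xi Q_F\partial_{Q_F}+\xi)\circ M_F=M_F\circ(z\xi Q_F\partial_{Q_F}+\xi\star_\sigma),\label{eq:flat}\\
P_F(M_Ff,M_Fg)=P_F(f,g),\label{eq:unitary}\\
M_F(\sigma+b+h;Q_F)=e^{(b+h)/z}M_F(\sigma;Q_Fe^h).\label{eq:divisor}
\end{gather}
Here $(Q_Fe^h)^d=Q_F^de^{h\cdot d}$. Moreover $M_F=\id+O(z^{-1})$, $M_F1=1+\sigma/z+O(z^{-2})$ and $M_F|_{Q_F=0}=e^{\sigma/z}$. The identities \eqref{eq:flat} and \eqref{eq:unitary} also hold in equivariant cohomology.

\subsection{Givental cone}\label{subsec:cone}
Let $A$ be a supercommutative $\C$-algebra, complete and separated with respect to ideals $\fm=\fm_1\supset\fm_2\supset\cdots$ such that $\fm_i\fm_j\subset\fm_{i+j}$ and $A/\fm=\C$. Suppose that the $Q_F^d$ with $d\neq0$ are specialized to elements of $\fm$ tending to zero. Braces denote completed polynomial rings, for example $A\{z\}=\varprojlim(A/\fm_k)[z]$. Let $\{\phi^i\}$ be the basis Poincar\'e dual to $\{\phi_i\}$. The point of the \emph{Givental cone} of $F$ with even \emph{input} $\bt\in H^*(F)\otimes\fm\{z\}$ is
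\begin{equation}\label{eq:cone}
z+\bt(z)+\sum_{m,d,i}\frac{Q_F^d}{m!}\,\phi^i\Bigl\langle\bt(-\psi),\dots,\bt(-\psi),\frac{\phi_i}{z-\psi}\Bigr\rangle_{0,m+1,d},
\end{equation}
where unstable terms are omitted. As in \cite{Iritani:blowup}, our $z$ is the negative of Givental's.

\begin{theorem}[{\cite{Givental:symplectic}, \cite[Appendix B]{CCIT}}]\label{thm:cone}
Every point \eqref{eq:cone} equals $zM_F(\sigma)v$ for unique $\sigma\in H^*(F)\otimes\fm$ and $v\in1+H^*(F)\otimes\fm\{z\}$.
\end{theorem}

\subsection{Quantum Riemann--Roch theorem}\label{subsec:QRR}
Let $T=\C^\times$, with equivariant parameter $\lambda$ of degree two. Let $N=N_+\oplus N_-$ be a vector bundle on $F$, where $T$ acts on the fibres of $N_\pm$ with weight $\pm1$. Put
\begin{gather*}
n=\rank N,\qquad c=\rank N_+-\rank N_-,\qquad\epsilon=(-1)^{\rank N_-},\\
\rho=c_1(N),\qquad\sfe_\pm=e_T(N_\pm),\qquad\sfe=\sfe_+\sfe_-.
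\end{gather*}
The equivariant Chern roots of $N$ have the form $\varrho=w_\varrho\lambda+x_\varrho$ with $w_\varrho=\pm1$. Their sum is $c\lambda+\rho$. With $B_m$ the Bernoulli numbers, define
\begin{gather*}
\eta(\varrho,y)=\frac{\varrho-y}{z}-\Bigl(\frac\varrho z+\frac12\Bigr)\log\frac\varrho y-\sum_{m\ge2}\frac{B_m}{m(m-1)}\Bigl(\frac z\varrho\Bigr)^{m-1},\\
G(\lambda,t)=\prod_\varrho\exp\eta(\varrho,w_\varrho t).
\end{gather*}
Then $G(\lambda,\lambda)\in1+\lambda^{-1}H^*(F)[z^{\pm1}]\ps{\lambda^{-1}}$. For $t\ne\lambda$ we will expand $G$ around $\lambda=t$ in \S\ref{subsec:integral}. Up to terms affine in $\varrho$, the series $\eta$ is Stirling's series for $\log\Gamma(-\varrho/z)$, and $\Gamma(x+1)=x\Gamma(x)$ becomes the formal identity
\begin{equation}\label{eq:Gamma}
\eta(\varrho-z,y)-\eta(\varrho,y)=\log(\varrho/y).
\end{equation}

The \emph{$N$-twisted cone} is defined by \eqref{eq:cone}, with $\phi^i$ replaced by $\sfe\phi^i$ and with the virtual class divided by the equivariant Euler class of the index bundle of $N$. Put
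\begin{equation}\label{eq:Qlambda}
Q_F(\lambda)^d=(-1)^{c_1(N_-)\cdot d}\lambda^{-\rho\cdot d}Q_F^d .
\end{equation}

\begin{theorem}[{Coates--Givental \cite[Corollary 4]{CG}; see also \cite{CCIT,Tonita}}]\label{thm:QRR}
Suppose that $\lambda^{-1}\in\fm$ and that the $Q_F(\lambda)^d$ with $d\ne0$ are elements of $\fm$ tending to zero. Let $f$ be a point of the $N$-twisted cone with input in $H^*(F)\otimes\fm\{z\}$. Then $G(\lambda,\lambda)f$ is a point of the Givental cone of $F$ with Novikov variable $Q_F(\lambda)$.
\end{theorem}

In the notation of \cite{CG}, $G(\lambda,\lambda)^{-1}$ is the operator $\Delta$ for the class $\prod_\varrho(\varrho/w_\varrho\lambda)^{-1}$. By Riemann--Roch, the powers of $\pm\lambda$ that distinguish this class from $e_T^{-1}$ amount to the substitution \eqref{eq:Qlambda}.

\section{Geometry of blowups}\label{sec:geom}

\subsection{The master space}
Let $W$ be the blowup of $X\times\PP^1$ along $Z\times\{0\}$, with exceptional divisor $\hat\jmath\colon\widehat D\to W$ and projections $\varpi\colon W\to X$ and $\hat\pi\colon\widehat D\to Z$. The standard action of $T$ on $\PP^1$ lifts to $W$. There are three fixed components $i_F\colon F\to W$: the strict transform $\tX$ of $X\times\{0\}$, the divisor $X=X\times\{\infty\}$, and the copy of $Z$ in which the strict transform of $Z\times\PP^1$ meets $\widehat D$. We apply the notation of \S\ref{subsec:QRR} to their normal bundles, adding a subscript $F$ when necessary.
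\[
\begin{array}{ccccccc}
\toprule
F&N_+&N_-&n&c&\epsilon&\rho\\ \midrule
\tX&\cO(-D)&0&1&1&1&-[D]\\
Z&\cO&N_{Z/X}&r+1&1-r&(-1)^r&\rho_Z\\
X&0&\cO&1&-1&-1&0\\ \bottomrule
\end{array}
\]
The letter $Y$ always denotes one of the divisors $X$ and $\tX$. For $a\in H_T^*(W)$, let $\kappa_F(a)\in H^*(F)$ be the value of $a|_F$ at $\lambda=-\rho_F/c_F$. For $\xi\in H^2_T(W)$, let $w_F(\xi)\in\C$ be the coefficient of $\lambda$ in $\xi|_F$.

\subsection{Curve classes and cohomology}
Let $\ell_Y$ be the class of an orbit closure joining $Y$ to $Z$, and put $\ell_Z=0$. The remaining orbit closures are fibres of $\varpi$. They join $\tX$ to $X$ and have class $\ell_X+\ell_\tX$. We have
\[
H_2(W,\Z)=H_2(X,\Z)\oplus\Z\ell_X\oplus\Z\ell_\tX,
\]
and the three components of a class $\delta$ are $\varpi_*\delta$, $[X]\cdot\delta$ and $[\tX]\cdot\delta$. This, and localization on the orbit closures, give
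\begin{equation}\label{eq:classes}
i_{F*}d=\varpi_*i_{F*}d+(\rho_F\cdot d)\ell_F,\qquad
\xi\cdot\ell_Y=c_Y\bigl(w_Y(\xi)-w_Z(\xi)\bigr).
\end{equation}
We write $\cQ$ for the Novikov variable of $W$, so that $\cQ^d=Q^d$ for $d\in H_2(X,\Z)$. From now on we specialize $Q_F^d$ to $\cQ^{i_{F*}d}$ on the right-hand side of \eqref{eq:Qlambda}.

Put $\hat p=-\hat\jmath^*[\widehat D]$. Since $[\widehat D]|_Z=\lambda$ and $\widehat D$ meets $\tX$ transversely in $D$, we have the following table, for $\alpha\in H^*(X)$, $\gamma\in H^*(Z)$ and $0\le l\le r-2$.
\begin{equation}\label{eq:basis}
\begin{array}{cccc}
\toprule
a&\kappa_\tX(a)&\kappa_X(a)&a|_Z\\ \midrule
\varpi^*\alpha&\varphi^*\alpha&\alpha&\imath^*\alpha\\
\hat\jmath_*(\hat p^l\hat\pi^*\gamma)&\jmath_*(p^l\pi^*\gamma)&0&(-1)^l\lambda^{l+1}\gamma\\ \bottomrule
\end{array}
\end{equation}
Letting $\alpha$ and $\gamma$ run over homogeneous bases, we get classes $a_1,a_2,\dots$ whose images under $\kappa_\tX$ form a basis of $H^*(\tX)$, by \eqref{eq:classical}. Put $\theta=\sum_i\theta^ia_i$.

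\subsection{The equivariant quantum $D$-module}
Let $\cM=H_T^*(W)[z]\ps{\cQ,\theta}$. It carries the operators
\[
z\nabla_i=z\partial_{\theta^i}+a_i\star_\theta,\qquad z\nabla_\xi=z\xi\cQ\partial_\cQ+\xi\star_\theta\quad(\xi\in H_T^2(W)).
\]
Put $M_W=M_W(\theta;\cQ)$ and $\cT=M_W\cM$. By \eqref{eq:M}, the coefficient of a monomial $\cQ^\delta\theta^I$ in an element of $\cT$ lies in $H_T^*(W)\ls{z^{-1}}$. By virtual localization, it is the expansion at $z=\infty$ of a rational function of $\lambda$ and $z$ with homogeneous denominator. We treat the coefficients as rational functions. Their expansions at $z=0$ and at $\lambda=\infty$ agree, by homogeneity.

\begin{theorem}[{\cite[Theorem 2]{Brown}, \cite[Theorem 3.5(1)]{FanLee}}]\label{thm:restriction}
The expansion at $z=0$ of $(zM_W1)|_F$ is a point of the cone of $F$ twisted by its normal bundle, with $Q_F^d=\cQ^{i_{F*}d}$. This holds with any finite list of classes in place of the $a_i$.
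\end{theorem}

On functions of $\lambda$ with values in $H^*(F)$, define the invertible operator
\[
(\sfs_Ff)(\lambda)=\frac{\sfe_+(\lambda)}{\sfe_-(\lambda-z)}\,f(\lambda-z).
\]
A localized equivariant class on $W$ is determined by its restrictions to the fixed components, and these can be prescribed freely. So we can define the \emph{shift operator} $\cS$ by
\[
(\cS f)|_F=\cQ^{-c_F\ell_F}\,\sfs_F(f|_F).
\]

\begin{theorem}[{\cite[Theorem 3.14]{Iritani:shift}; cf.\ \cite{OP,BMO}}]\label{thm:shift}
The operators $\cQ^{\ell_\tX}\cS$ and $\cQ^{\ell_X}\cS^{-1}$ preserve $\cT$.
\end{theorem}

These are the operators attached in \cite{Iritani:shift} to the two generators of the cocharacter lattice. The cited theorem says that $M_W$ intertwines them with operators on $\cM$, defined by counting sections of a $W$-bundle over $\PP^1$.

Let $f,g\in\cT$ and $k\in\Z$. Then $\cS^kg$ lies in $\cT$ up to a monomial in $\cQ$. By \eqref{eq:unitary}, the coefficients of $\int_W\bar f\,\cS^kg$ are therefore polynomials in $\lambda$ and $z$. Apply the localization formula and expand at $\lambda=\infty$ to get
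\begin{equation}\label{eq:residue}
\sum_F[\lambda^{-1}]\int_F\frac{(\bar f\,\cS^kg)|_F}{\sfe_F}=0 .
\end{equation}

\begin{lemma}\label{lem:poles}
Let $f\in\cT$. The coefficient of $\cQ^\delta\theta^I$ in $f|_Y$ has poles only along $z=0$ and along lines $c_Y\lambda=-jz$ with $j\ge1$ and $\delta-j\ell_Y$ effective.
\end{lemma}
\begin{proof}
We may assume that $f=M_Wa$ with $a\in H^*_T(W)$. Apply virtual localization to \eqref{eq:M} with $\beta\in i_{Y*}H^*(Y)$. The only denominators are powers of $\lambda$ and those coming from $z-\psi$. The weight of $\psi$ on a fixed locus is zero unless the last marked point lies on a component which covers an orbit closure meeting $Y$. If that cover has degree $j$, the weight is $-c_Y\lambda/j$. The orbit closure has class $\ell_Y$ or $\ell_X+\ell_\tX$, so $\delta-j\ell_Y$ is effective. Finally, there is no pole along $\lambda=0$, because the expansion at $z=\infty$ has coefficients polynomial in $\lambda$.
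\end{proof}

\section{Fourier transformation}\label{sec:Fourier}

Fix a component $F$. We usually drop it from the notation. Note that $c\ne0$.

\subsection{The formal Fourier integral}\label{subsec:integral}
Let $t$ and $u$ be variables of degrees $2$ and $1$, and substitute $\lambda=t+t^{1/2}u$. Then
\[
c\bigl(\lambda\log(\lambda/t)-\lambda+t\bigr)=\frac{cu^2}2+\chi,\qquad
\chi=c\sum_{m\ge3}\frac{(-u)^m\,t^{1-m/2}}{m(m-1)},
\]
and the definition of $G$ gives
\begin{equation}\label{eq:G}
G(\lambda,t)=e^{-cu^2/2z}\,e^{-\chi/z}\,(\lambda/t)^{-\rho/z-n/2}\,G(\lambda,\lambda).
\end{equation}
For $h\in H^*(F)[z^{\pm1},u]\ls{t^{-1/2}}$, define the formal Gaussian integral
\[
\int e^{-cu^2/2z}\,h\,d\lambda:=t^{1/2}\bigl[e^{z\partial_u^2/2c}h\bigr]_{u=0}.
\]
It has the three expected properties.
\begin{itemize}
\item It kills $u$-derivatives, because $[e^{z\partial_u^2/2c},u]=(z/c)\partial_ue^{z\partial_u^2/2c}$.
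\item It is invariant under $\lambda\mapsto\lambda-z$. Indeed, this translation acts on integrands by $\exp(-zt^{-1/2}\partial_u)$, which converges $t^{-1/2}$-adically.
\item It commutes with $t\partial_t$ taken at fixed $\lambda$. Indeed, this derivative is $t\partial_t|_u-(t^{1/2}+u/2)\partial_u$. After integration by parts the second term contributes $\frac12$, which matches the prefactor $t^{1/2}$.
\end{itemize}
For $f$ in $V=H^*(F)[z^{\pm1}]\ls{\lambda^{-1}}$, put
\[
\sF f=\sF_Ff=t^{-n/2}\int G(\lambda,t)f(\lambda)\,d\lambda .
\]
The integrand is unchanged by $(u,t^{1/2})\mapsto(-u,-t^{1/2})$. So $\sF f\in t^{(1-n)/2}H^*(F)[z^{\pm1}]\ls{t^{-1}}$. The map $\sF$ is continuous, $H^*(F)[z^{\pm1}]$-linear, and homogeneous of degree $1-n$.

\begin{proposition}\label{prop:F}
For $m\in\Z$ and $f\in V$ we have
\begin{enumerate}
\item $\sF(\lambda^m)=t^{m+(1-n)/2}(1+O(t^{-1}))$;
\item $\sF(\sfs f)=\epsilon t^c\,\sF f$;
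\item $\sF((c\lambda+\rho)f)=(zt\partial_t+ct)\sF f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \eqref{eq:G}. By \eqref{eq:Gamma},
\[
G(\lambda-z,t)=\epsilon t^{-c}\,G(\lambda,t)\,\frac{\sfe_+(\lambda)}{\sfe_-(\lambda-z)} .
\]
So $G\cdot\sfs f$ is $\epsilon t^c$ times the translate of $Gf$, which gives (2). Since $zy\partial_y\eta=\varrho-y+z/2$, we have $zt\partial_t(t^{-n/2}G)=(c\lambda+\rho-ct)\,t^{-n/2}G$, which gives (3).
\end{proof}

\subsection{The Plancherel formula}

\begin{theorem}\label{thm:Plancherel}
For $f,g\in V$, we have in $H^*(F)[z^{\pm1}]$
\[
[t^0]\bigl(\overline{\sF f}\cdot\sF g\bigr)=\epsilon\,[\lambda^{-1}]\frac{\bar fg}{\sfe}.
\]
\end{theorem}
\begin{proof}
Call the left-hand side $B(f,g)$. By Proposition \ref{prop:F}(3),
\[
B(f,(c\lambda+\rho)g)-B((c\lambda+\rho)f,g)=[t^0]\,zt\partial_t\bigl(\overline{\sF f}\cdot\sF g\bigr)=0 .
\]
So $\lambda$ is self-adjoint for $B$, and hence so is $\lambda^{-1}$. By continuity, $B(f,g)=L(\bar fg/\sfe)$, where $L(h)=B(1,\sfe h)$.

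By Proposition \ref{prop:F}(2), $B(\sfs f,g)=B(f,\sfs g)$. For $f=\sfe_-$ and $g=\sfe_-h$, this reads
\[
L(h(\lambda))=L(h(\lambda-z)).
\]
Since $z$ is invertible, every polynomial in $\lambda$ has the form $h(\lambda)-h(\lambda-z)$. Thus $L$ kills polynomials.

Finally, $\sfe=\epsilon\lambda^n+O(\lambda^{n-1})$, so Proposition \ref{prop:F}(1) gives $L(\lambda^m)=[t^0]\,\epsilon t^{m+1}(1+O(t^{-1}))$. This is $\epsilon$ for $m=-1$ and zero for $m<-1$. Hence $L=\epsilon[\lambda^{-1}]$.
\end{proof}

\subsection{Fourier transformation for quantum $D$-modules}

\begin{lemma}\label{lem:heat}
Let $A$ be as in \S\ref{subsec:cone}, and let $\sigma_0\in H^*(F)\otimes\fm\{u\}$ be even. There is an even $\sigma\in H^*(F)\otimes\fm$ such that, for every $v_0\in H^*(F)\otimes A\{u,z\}$,
\[
\bigl[e^{z\partial_u^2/2c}M_F(\sigma_0)v_0\bigr]_{u=0}\in M_F(\sigma)\bigl(H^*(F)\otimes A\{z\}\bigr).
\]
\end{lemma}
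\begin{proof}
Consider the equation
\[
\partial_s\sigma_s=\tfrac12\,\partial_u\sigma_s\star_{\sigma_s}\partial_u\sigma_s
\]
with initial value $\sigma_0$. Its right-hand side modulo $\fm_{k+1}$ depends only on $\sigma_s$ modulo $\fm_k$. So it has a unique solution in $H^*(F)\otimes\fm\{u,s\}$. Put $C=(\partial_u\sigma_s)\star_{\sigma_s}$. By \eqref{eq:flat},
\begin{align*}
M_F(\sigma_s)^{-1}\circ\bigl(\partial_s-\tfrac z2\partial_u^2\bigr)\circ M_F(\sigma_s)
&=\partial_s+\frac{C^2}{2z}-\frac z2\Bigl(\partial_u+\frac Cz\Bigr)^2\\
&=\partial_s-\tfrac z2\partial_u^2-C\partial_u-\tfrac12(\partial_uC).
\end{align*}
The last operator has no negative powers of $z$, and it is the heat operator modulo $\fm$. Solving modulo $\fm_k$ by induction on $k$, we find $v_s\in H^*(F)\otimes A\{u,s,z\}$ in its kernel with initial value $v_0$. Then $M_F(\sigma_s)v_s$ solves the heat equation, so it equals $e^{sz\partial_u^2/2}M_F(\sigma_0)v_0$. Now set $s=1/c$ and $u=0$.
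\end{proof}

We extend $\sF$ linearly over series in $\cQ$ and $\theta$. On series in $\cQ$, $\theta$ and $t$, we use the derivations
\[
\partial_\xi=\xi\cQ\partial_\cQ+\frac{w_F(\xi)}{c}\,t\partial_t\qquad(\xi\in H^2_T(W)).
\]

\begin{proposition}\label{prop:Phi}
There are an even element $\sigma_F\in H^*(F)\ls{t^{-1}}\ps{\cQ,\theta}$ of degree two, with $\sigma_F|_{\cQ=\theta=0}=O(t^{-1})$, and a $\C[z]\ps{\cQ,\theta}$-linear map
\[
\Phi_F\colon\cM\to t^{(1-n)/2}H^*(F)[z]\ls{t^{-1}}\ps{\cQ,\theta}
\]
of degree $1-n$, such that
\begin{equation}\label{eq:Phi}
\sF\bigl((M_Wa)|_F\bigr)=M_F(\sigma_F;Q_F(t))\,\Phi_F(a).
\end{equation}
Put $\tau_F=\sigma_F+ct$, and let $\star$ be the product at $\tau_F$ with Novikov variable $Q_F(t)$. Then
\begin{equation}\label{eq:intertwine}
\begin{split}
\Phi_F\circ z\nabla_i&=\bigl(z\partial_{\theta^i}+(\partial_{\theta^i}\tau_F)\star\bigr)\circ\Phi_F,\\
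\Phi_F\circ z\nabla_\xi&=\bigl(z\partial_\xi+(\kappa_F(\xi)+\partial_\xi\tau_F)\star\bigr)\circ\Phi_F .
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
For \eqref{eq:Phi} it suffices to treat homogeneous $a\in H_T^*(W)$, provided that $\sigma_F$ does not depend on $a$. Temporarily replace $\theta$ by $\theta+\theta^*a$, with one more coordinate $\theta^*$. Fix an integral ample class $\omega$ on $W$, and give the monomial $\sfm=\cQ^\delta\theta^I$ the \emph{order} $|\sfm|=\omega\cdot\delta+|I|$.

The input $\bt$ of the point in Theorem \ref{thm:restriction} is homogeneous, has no negative powers of $z$, and has no term of order zero. Since $\deg\sfm/|\sfm|$ is bounded below, there is an integer $K$ such that $\sfm$ occurs in $\bt$ only together with powers $\lambda^k$ with $k\le K|\sfm|$. Enlarge $K$ so that the same is true of the $Q_F(\lambda)^d$. Then Theorems \ref{thm:QRR} and \ref{thm:cone} apply over the ring of power series in $\lambda^{-1}$ and the monomials $\lambda^{K|\sfm|}\sfm$. They give
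\[
G(\lambda,\lambda)\,(M_W1)|_F=M_F(\sigma';Q_F(\lambda))\,v .
\]
Apply $z\partial_{\theta^*}$, use \eqref{eq:flat} on both sides, and set $\theta^*=0$. We obtain
\[
G(\lambda,\lambda)\,(M_Wa)|_F=M_F(\sigma';Q_F(\lambda))\,v_a,
\]
where $v_a$ has no negative powers of $z$. By the uniqueness in Theorem \ref{thm:cone}, $\sigma'$ is now independent of $a$ and $K$, and is homogeneous of degree two.

Substitute $\lambda=t(1+t^{-1/2}u)$, and let $A$ be the ring of power series in $t^{-1/2}$ and the monomials $t^{K|\sfm|}\sfm$. By \eqref{eq:G} and \eqref{eq:divisor},
\[
G(\lambda,t)\,(M_Wa)|_F=e^{-cu^2/2z}\,M_F(\sigma_0;Q_F(t))\,(\lambda/t)^{-n/2}v_a,
\]
where $\sigma_0=\sigma'-\chi-\rho\log(\lambda/t)$ lies in $H^*(F)\otimes\fm\{u\}$. Lemma \ref{lem:heat} now gives $\sigma_F$ and \eqref{eq:Phi}. The element $\sigma_0$ has degree two and is invariant under $(u,t^{1/2})\mapsto(-u,-t^{1/2})$. The unique solution $\sigma_s$ inherits both properties. So $\sigma_F$ has degree two and contains only integral powers of $t$, and $\Phi_F$ has the stated form.

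For \eqref{eq:intertwine}, write $\xi|_F=\kappa_F(\xi)+(w_F(\xi)/c)(c\lambda+\rho)$. Proposition \ref{prop:F}(3) gives
\[
\sF\circ(z\xi\cQ\partial_\cQ+\xi|_F)=\bigl(z\partial_\xi+\kappa_F(\xi)+\partial_\xi(ct)\bigr)\circ\sF .
\]
Also $\partial_\xi Q_F(t)^d=(\kappa_F(\xi)\cdot d)\,Q_F(t)^d$. The second identity now follows from \eqref{eq:Phi} and from \eqref{eq:flat} for $W$ and $F$. The first follows in the same way, since $\sF$ commutes with $\partial_{\theta^i}$.
\end{proof}

\subsection{The fixed divisors}\label{subsec:divisors}
Now let $F=Y$. Then $n=1$, $\epsilon=c=\pm1$ and $\sfe=c\lambda+\rho$. For $k\ge0$,
\[
\sfs^{ck}f=\sfe(\sfe-z)\cdots(\sfe-(k-1)z)\,f(\lambda-ckz).
\]
Proposition \ref{prop:F}(2) says that $\sF\circ\sfs^c=ct\,\sF$. Since $\sfs^c1=\sfe$, comparison with part (3) gives $\partial_t\sF(1)=0$. Hence $\sF(1)=1$ by part (1), and
\begin{equation}\label{eq:factorial}
\sF(\sfs^{ck}1)=(ct)^k\qquad(k\in\Z).
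\end{equation}

We want to make the substitution
\begin{equation}\label{eq:substY}
ct=\cQ^{\ell_Y}q^{-c}.
\end{equation}
It preserves degrees, because $c_1(W)\cdot\ell_Y=1+c(r-1)$ by \eqref{eq:classes}. Call a series \emph{admissible} if it involves only monomials $t^k\cQ^\delta\theta^I$ for which both $\delta$ and $\delta+k\ell_Y$ are effective. Any powers of $z$ are allowed. Products of admissible series are admissible, and $Q_Y(t)^d$ is admissible by \eqref{eq:classes}.

\begin{proposition}\label{prop:admissible}
The series $\sigma_Y$ and $\Phi_Y(a)$, for $a\in\cM$, are admissible.
\end{proposition}
\begin{proof}
Let $f\in\cT$, and let $f_\delta$ be the coefficient of $\cQ^\delta\theta^I$ in $f|_Y$. Let $k\ge0$ be the largest integer such that $\delta-k\ell_Y$ is effective. By Lemma \ref{lem:poles}, the poles of $\sfs^{ck}f_\delta$ other than $z=0$ lie on lines $c\lambda=jz$ with $j\ge0$. But $\sfs^{ck}f_\delta$ is a coefficient of the restriction of $(\cQ^{\ell_Y}\cS^c)^kf$, which lies in $\cT$ by Theorem \ref{thm:shift}. So the same lemma excludes these poles, and $\sfs^{ck}f_\delta$ is a polynomial in $\lambda$. Expand it as a finite sum $\sum_{i\ge0}\gamma_i\,\sfs^{ci}1$ with $\gamma_i\in H^*(Y)[z^{\pm1}]$. By \eqref{eq:factorial},
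\begin{equation}\label{eq:expansion}
\sF(f_\delta)=\sum_{i\ge0}\gamma_i\,(ct)^{i-k},\qquad\gamma_0=(\sfs^{ck}f_\delta)\big|_{\lambda=-c\rho}.
\end{equation}
Thus $\sF(f|_Y)$ is admissible.

Now take $a=1$ in \eqref{eq:Phi}, put $v=\Phi_Y(1)$, and argue by induction on the order in $(\cQ,\theta)$. In order zero the equation is $e^{-\sigma_Y/z}=v$. As $v$ has no negative powers of $z$, we get $\sigma_Y=0$ and $v=1$ in this order. In order $m>0$, the equation expresses $z^{-1}\sigma_Y^{(m)}+v^{(m)}$ through $\sF((M_W1)|_Y)$, the $Q_Y(t)^d$, and the parts of $\sigma_Y$ and $v$ of lower order. All of these are admissible. Separating powers of $z$, we see that $\sigma_Y^{(m)}$ and $v^{(m)}$ are admissible.

It follows that $M_Y(\sigma_Y;Q_Y(t))$ and its inverse are admissible. By \eqref{eq:Phi}, so is every $\Phi_Y(a)$.
\end{proof}

For an admissible series $h$, let $h^\circ$ be the result of substituting \eqref{eq:substY} and then setting $\cQ=\theta=0$. It is a power series in $q^c$, and $h\mapsto h^\circ$ is multiplicative.

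\begin{lemma}\label{lem:initial}
For $a$ as in \eqref{eq:basis}, we have
\[
\sigma_\tX^\circ=0,\quad\Phi_\tX(a)^\circ=\kappa_\tX(a),\qquad
\sigma_X^\circ=q^{-1}[Z]+O(q^{-2}),\quad\Phi_X(a)^\circ=\kappa_X(a)+O(q^{-1}).
\]
\end{lemma}
\begin{proof}
For $k>0$, let $g_k$ be the coefficient of $\cQ^0\theta^0$ in $\cS^{ck}M_Wa$, where $c=c_Y$. Its restriction to $Y$ is $\sfs^{ck}$ applied to the coefficient of $\cQ^{k\ell_Y}$ in $(M_Wa)|_Y$. So \eqref{eq:Phi} and \eqref{eq:expansion} give
\begin{equation}\label{eq:initial}
M_Y^\circ\,\Phi_Y(a)^\circ=\kappa_Y(a)+\sum_{k>0}q^{ck}\kappa_Y(g_k),\qquad\text{where }M_Y=M_Y(\sigma_Y;Q_Y(t)).
\end{equation}
The restriction of $g_k$ to $Z$ is $\sfs_Z^{ck}(a|_Z)$, and its restriction to the other divisor is zero. Expand $g_k$ at $z=\infty$. By Theorem \ref{thm:shift}, the coefficients lie in $H^*_T(W)$. For $b\in H_T^*(W)$, taking $[\lambda^{-1}]$ in the localization formula for $\int_Wbg_k$ therefore gives
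\begin{equation}\label{eq:Kalkman}
c\int_Y\kappa_Y(b)\kappa_Y(g_k)=-[\lambda^{-1}]\int_Z\frac{b|_Z\cdot\sfs_Z^{ck}(a|_Z)}{\sfe_Z},
\end{equation}
coefficient by coefficient in $z^{-1}$. This determines $\kappa_Y(g_k)$, since $\kappa_Y$ is surjective.

Let $Y=\tX$ and write $a|_Z=\lambda^m\gamma$, where $m\le r-1$. With $\sfe_-$ taken on $Z$, we have
\[
\sfs_Z^k(a|_Z)=\frac{\lambda(\lambda-z)\cdots(\lambda-(k-1)z)}{\sfe_-(\lambda-z)\cdots\sfe_-(\lambda-kz)}\,(\lambda-kz)^m\gamma=O\bigl(z^{m-1-k(r-1)}\bigr).
\]
So \eqref{eq:initial} is $\kappa_\tX(a)+O(z^{-1})$, and it is $1+O(z^{-2})$ when $a=1$. Since $M_\tX^\circ=\id+O(z^{-1})$ and $\Phi_\tX(a)^\circ$ has no negative powers of $z$, we get $\Phi_\tX(a)^\circ=\kappa_\tX(a)$. For $a=1$, the coefficient of $z^{-1}$ then gives $\sigma_\tX^\circ=0$.

Let $Y=X$. Here $M_X^\circ=e^{\sigma_X^\circ/z}$, and $\sigma_X^\circ=O(q^{-1})$ because $\sigma_X$ has no term of order zero. So \eqref{eq:initial} gives the formula for $\Phi_X(a)^\circ$. For $a=1$ and $k=1$, we have $\sfs_Z^{-1}(1)/\sfe_Z=1/(\lambda(\lambda+z))$. Then \eqref{eq:Kalkman} with $b=\varpi^*\alpha$ gives $\kappa_X(g_1)=[Z]/z$. The coefficient of $q^{-1}z^{-1}$ in \eqref{eq:initial} yields the formula for $\sigma_X^\circ$.
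\end{proof}

\section{Decomposition of quantum $D$-modules}\label{sec:decomp}

\subsection{A common base ring}
Put $R_W=\C[z]\ls{q^{-1/\frs}}\ps{\cQ,\theta}$. For each $F$, we identify
\begin{equation}\label{eq:subst}
\epsilon_Ft^{c_F}=\cQ^{c_F\ell_F}q^{-1}.
\end{equation}
By \eqref{eq:classes}, the derivation $\partial_\xi$ then becomes $\xi\cQ\partial_\cQ-w_Z(\xi)q\partial_q$ for every $F$.

For $F=Y$, the identification \eqref{eq:subst} is \eqref{eq:substY}. It is injective on monomials, and by \S\ref{subsec:series} it maps admissible series without negative powers of $z$ homomorphically into $R_W$. By \eqref{eq:classes}, it sends $Q_X(t)^d$ to $Q^d$ and $Q_\tX(t)^d$ to the monomial in \eqref{eq:Novikov}. By Proposition \ref{prop:admissible}, we may therefore regard $\tau_Y$, $\Phi_Y$ and the identities \eqref{eq:intertwine} as defined over $R_W$.

For $F=Z$, the solutions of \eqref{eq:subst} are $t=\lambda_0,\dots,\lambda_{r-2}$. Put
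\[
\varsigma_j=\tau_Z|_{t=\lambda_j}+h_j,\qquad\Phi_j=\nu_j\,(t^{r/2}\Phi_Z)|_{t=\lambda_j}.
\]
Direct calculation gives
\begin{equation}\label{eq:constants}
\nu_j^2=\frac{(-1)^{r-1}}{r-1}\,\lambda_j^{-r},\qquad
Q_Z(\lambda_j)^d=e^{h_j\cdot d}\,Q^{\imath_*d}q^{-\rho_Z\cdot d/(r-1)} .
\end{equation}
Thus $\Phi_j$ is a constant multiple of a branch of $\Phi_Z$. By the divisor equation, it satisfies \eqref{eq:intertwine} with parameter $\varsigma_j$ and Novikov variable \eqref{eq:Novikov}.

\subsection{The bilinear identity}

\begin{proposition}\label{prop:main}
The identity \eqref{eq:main} holds in $R_W$.
\end{proposition}
\begin{proof}
Put $f=M_Wa$ and $g=M_Wb$. By \eqref{eq:Phi} and \eqref{eq:unitary},
\[
\Pi_F(t):=P_F(\Phi_Fa,\Phi_Fb)=\int_F\overline{\sF(f|_F)}\cdot\sF(g|_F).
\]
Let $\Pi_F'$ be the part of $\Pi_F$ in which the exponent of $t$ is divisible by $c_F$. Proposition \ref{prop:F}(2), Theorem \ref{thm:Plancherel} and \eqref{eq:subst} give
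\[
\epsilon_F\Pi'_F=\sum_{k\in\Z}(\epsilon_Ft^{c_F})^k\,[\lambda^{-1}]\int_F\frac{\bar f|_F\cdot\sfs_F^{-k}(g|_F)}{\sfe_F}
=\sum_{k\in\Z}q^{-k}\,[\lambda^{-1}]\int_F\frac{(\bar f\,\cS^{-k}g)|_F}{\sfe_F}.
\]
By \eqref{eq:residue}, the sum of these over $F$ is zero. The two divisors contribute $\Pi_\tX-\Pi_X$. By \eqref{eq:constants}, the contribution of $Z$ is
\[
\frac{(-1)^r}{r-1}\sum_j\Pi_Z(\lambda_j)=-\sum_jP_Z(\Phi_ja,\Phi_jb).\qedhere
\]
\end{proof}

\subsection{Construction of the isomorphism}
Put
\[
H=H^*(\tX)\otimes R_W,\qquad H'=\bigl(H^*(X)\oplus H^*(Z)^{\oplus(r-1)}\bigr)\otimes R_W,
\]
with pairings $P=P_\tX$ and $P'=P_X\oplus P_Z^{\oplus(r-1)}$. Put $\Phi=\Phi_\tX$ and $\Phi'=(\Phi_X,\Phi_0,\dots,\Phi_{r-2})$. By Lemma \ref{lem:initial}, the $\Phi(a_i)$ reduce at $\cQ=\theta=0$ to a basis of $H^*(\tX)$, so they form a basis of $H$. Define an $R_W$-linear map $\Psi\colon H\to H'$ by
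\[
\Psi(\Phi(a_i))=\Phi'(a_i).
\]
Its components have degrees $0$ and $-r$.

By Proposition \ref{prop:main}, $\Psi$ carries $P$ to $P'$. These pairings are perfect, and $H$ and $H'$ have the same rank by \eqref{eq:classical}. Taking determinants at $\cQ=\theta=0$ shows that $\Psi$ is invertible there. Hence $\Psi$ is invertible.

For every $a\in\cM$ and every $i$, Proposition \ref{prop:main} gives
\[
P'\bigl(\Psi\Phi(a)-\Phi'(a),\Phi'(a_i)\bigr)=P\bigl(\Phi(a),\Phi(a_i)\bigr)-P'\bigl(\Phi'(a),\Phi'(a_i)\bigr)=0 .
\]
The $\Phi'(a_i)$ form a basis of $H'$, so $\Psi\Phi=\Phi'$ on all of $\cM$. Now let $z\nabla$ be any of the operators in \eqref{eq:intertwine}. Then
\[
z\nabla\,\Psi\Phi(a_i)=\Phi'(z\nabla a_i)=\Psi\Phi(z\nabla a_i)=\Psi\,z\nabla\Phi(a_i).
\]
By the Leibniz rule, $\Psi$ commutes with $z\nabla$.

\subsection{Reduction of the base ring}\label{subsec:descent}
By Lemma \ref{lem:initial}, $\tau_\tX=\sigma_\tX+\cQ^{\ell_\tX}q^{-1}$ vanishes at $\cQ=\theta=0$. Apply $\Phi$ to $a_i=z\nabla_i1$ and set $z=\cQ=\theta=0$. This gives $\partial_{\theta^i}\tau_\tX=\kappa_\tX(a_i)$ at that point. So $\ttau=\tau_\tX(\theta)$ is an invertible, homogeneous change of coordinates over $\C[q^{\pm1}]\ps{\cQ}$, and the loci $\cQ=\theta=0$ and $\cQ=\ttau=0$ coincide.

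From now on we use $\ttau$ as the coordinate and put $\tau=\tau_X$. We also take $\partial_\xi$ at fixed $\ttau$. This changes $\partial_\xi$ by a linear combination of the $\partial_{\theta^i}$, so the connections keep the form given in \eqref{eq:intertwine}.

Take $\xi$ to be the equivariant class $[X]$ or $[\tX]$. Then $\kappa_F(\xi)=0$ for all $F$, and $\partial_\xi q=0$. The flatness of $\Psi$ reads
\[
z\partial_\xi\Psi+\bigl(\partial_\xi\tau\oplus\textstyle\bigoplus_j\partial_\xi\varsigma_j\bigr)\star\Psi=0 .
\]
Set $z=0$. Since $\Psi$ is invertible, we get $\partial_\xi\tau=\partial_\xi\varsigma_j=0$, and then $\partial_\xi\Psi=0$. So $\tau$, $\varsigma_j$, $\Psi$ and $\Psi^{-1}$ involve only those $\cQ^\delta$ with $[X]\cdot\delta=[\tX]\cdot\delta=0$. For such $\delta$ we have $\cQ^\delta=Q^{\varpi_*\delta}$, with $\varpi_*\delta$ effective. Thus all these objects are defined over the rings in Theorem \ref{thm:main}, and parts (2) and (3) hold.

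\subsection{The connection in the $z$-direction}
For $\xi\in H^2(X)$ we have $\partial_{\varpi^*\xi}=\xi Q\partial_Q$, and also $\partial_{-\lambda}=q\partial_q$. The classes $\kappa_F(\varpi^*\xi)$ and $\kappa_F(-\lambda)$ are those listed in \eqref{eq:kappa}. So $\Psi$ commutes with every $\nabla_\partial$ in \eqref{eq:conn}. In particular it commutes with $\nabla_{\mathcal E}$, where
\[
\mathcal E=c_1(X)Q\partial_Q+(r-1)q\partial_q+\tfrac12\sum_\alpha(\deg\ttau^\alpha)\,\ttau^\alpha\partial_{\ttau^\alpha}.
\]
We have $c_1(\tX)=\varphi^*c_1(X)-(r-1)[D]$ and $c_1(Z)=\imath^*c_1(X)-\rho_Z$. Hence $\kappa_F(\mathcal E)=c_1(F)$ for each $F$. For $\sigma$ of degree two, it follows that $\kappa_F(\mathcal E)+\mathcal E\sigma=E_F(\sigma)$. Therefore
\[
\nabla_{z\partial_z}+\nabla_{\mathcal E}=z\partial_z+\mathcal E+\mu_F=\tfrac12(\text{total degree}-\dim F).
\]
The component of $\Psi$ with values in $H^*(F)$ has degree $\dim F-\dim\tX$, so it commutes with the right-hand side. Hence $\Psi$ commutes with $\nabla_{z\partial_z}$. This proves part (1).

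\subsection{Initial conditions and $F$-manifolds}
Part (4) follows from Lemma \ref{lem:initial} and from $\sigma_Z|_{\cQ=\theta=0}=O(t^{-1})$.

Let $a$ be as in \eqref{eq:basis}, with $a|_Z=\lambda^m\gamma$, and set $\cQ=\theta=0$. Then $M_W=\id$ and $M_Z=\id+O(t^{-1})$. By \eqref{eq:Phi} and Proposition \ref{prop:F}(1),
\[
\Phi_j(a)=\nu_j\lambda_j^m\bigl(\gamma+O(q^{-\frac1{r-1}})\bigr).
\]
By Lemma \ref{lem:initial}, we also have $\Psi(\kappa_\tX(a))=\Phi'(a)$ and $\Phi_X(a)=\kappa_X(a)+O(q^{-1})$ at this point. With the table \eqref{eq:basis}, this gives part (5).

Finally, let $J$ be the differential of $\ttau\mapsto(\tau,\varsigma_0,\dots,\varsigma_{r-2})$ and put $\Psi_0=\Psi|_{z=0}$. Multiply the flatness relations by $z$ and set $z=0$. This gives
\begin{equation}\label{eq:ring}
\Psi_0(\phi\star\phi')=J(\phi)\star\Psi_0(\phi'),\qquad
\Psi_0(E_\tX\star\phi')=(E_X,E_Z,\dots,E_Z)\star\Psi_0(\phi').
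\end{equation}
In particular $\Psi_0(\phi)=J(\phi)\star\Psi_0(1)$. Since $\Psi_0$ is bijective, $\Psi_0(1)$ is a unit and $J=\Psi_0(1)^{-1}\star\Psi_0$ is invertible. At $Q=\ttau=0$ the product on the target is the cup product, and part (5) gives
\[
\Psi_0(1)=\Bigl(1+O(q^{-1}),\ \bigl\{\nu_j(1+O(q^{-\frac1{r-1}}))\bigr\}_j\Bigr).
\]
So part (6) follows from part (5). This completes the proof of Theorem \ref{thm:main}.

Dividing \eqref{eq:ring} by $\Psi_0(1)$ shows that $J$ is multiplicative and that $J(E_\tX)=(E_X,E_Z,\dots,E_Z)$. This proves Corollary \ref{cor:F}. \qed

\end{document}
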